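\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{A selection principle for the Riemann problem for the multidimensional isentropic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In several space dimensions, Riemann data which generate a shock admit infinitely many admissible weak solutions of the isentropic Euler equations. We give a variational principle that restores uniqueness. For every convex pressure law and all Riemann data without a jump of the tangential velocity, the self-similar solution is the unique minimizer of a time average of $\int(\rho|v|^2+p(\rho))\,dx$ among all bounded weak solutions. The principle also selects planar piecewise smooth flows with shocks. For $p=\rho^\gamma$ we show that no other linear combination of kinetic and potential energy works. In particular, a Riemann solution containing a shock satisfies the entropy rate criterion of Dafermos if and only if $\gamma=3$, and it never minimizes the action.
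\end{abstract}

\section{Introduction}

This paper deals with the isentropic Euler system
\begin{equation}\label{euler}
\de_t\rho+\dv(\rho v)=0,\qquad \de_t(\rho v)+\dv(\rho v\otimes v)+\nabla p(\rho)=0
\end{equation}
on $\Omega=\mathbb T^{d-1}\times\R$, where $d\ge2$ and the torus has unit volume. We write $x=(x',y)$ and $v=(v',w)$ with $y,w\in\R$. The pressure satisfies
\begin{equation}\label{press}
p\in C[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad p'>0,\qquad p''\ge0 .
\end{equation}
The potential energy $P$ is defined by $P''=p'/\rho$. For $p=\rho^\gamma$ we take $P=\rho^\gamma/(\gamma-1)$ if $\gamma>1$ and $P=\rho\log\rho$ if $\gamma=1$.

All initial data below are constant for large positive $y$ and for large negative $y$. A \emph{solution} is a weak solution $U=(\rho,v)$, $\rho\ge0$, which on bounded time intervals is bounded and agrees with the data for large $|y|$. Solutions with the same density and momentum are identified. A solution is \emph{admissible} if
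\begin{equation}\label{energy}
\de_t\big(\tfrac12\rho|v|^2+P(\rho)\big)+\dv\big[\big(\tfrac12\rho|v|^2+P(\rho)+p(\rho)\big)v\big]\le0
\end{equation}
in the sense of distributions, initial data included. For bounded weak solutions satisfying \eqref{energy}, the condition at large $|y|$ is automatic.

Our main concern is the Riemann problem
\begin{equation}\label{data}
(\rho,v)(0,x)=\begin{cases}(\rho_-,v_-)&\text{if }y<0,\\ (\rho_+,v_+)&\text{if }y>0,\end{cases}\qquad \rho_\pm>0,\quad v_-'=v_+' .
\end{equation}
It has a classical self-similar solution $\bar U$, which depends only on $y/t$. If $\bar U$ consists of rarefaction waves, it is the only admissible solution \cite{CC,FK}. As soon as it contains a shock, there are infinitely many others. This was proved with the methods of De Lellis and Sz\'ekelyhidi \cite{DS} in a series of papers: \cite{CDK} gave the first examples, \cite{CK1} treated two shocks, \cite{CK2} treated a shock with a small rarefaction, and \cite{MK} covered all cases with one shock.

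The question left by these works is which additional principle singles out $\bar U$. Two variational candidates have been examined. The entropy rate criterion of Dafermos \cite{Da1}, see also \cite{Fe}, asks that the total energy decrease as fast as possible. For certain two-shock data and $1\le\gamma<3$ it rejects $\bar U$ \cite{CK1}. Counterexamples are also known for a local version \cite{Ma} and for the full Euler system \cite{CFKM}. The least action principle \cite{GKKS} prefers $\bar U$ to the solutions built in \cite{CK1}, but other solutions defeat it for suitable data \cite{MP1,MP2}. The two criteria are compared on fan subsolutions in \cite{Gi}. A selection result of a different kind, for planar shocks within the class of vanishing viscosity limits, is given in \cite{CCVW}. To our knowledge, no variational principle was known to select a shock among all multidimensional weak solutions.

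The functional we propose is the integral of $\rho|v|^2+p(\rho)$, the largest eigenvalue of the momentum flux $\rho v\otimes v+p(\rho)\,\mathrm{Id}$. For two solutions with the same data put
\[
\V[U|\bar U](t)=\int_\Omega\big(\rho|v|^2+p(\rho)-\bar\rho|\bar v|^2-p(\bar\rho)\big)\,dx .
\]
The integrand involves no preferred direction. Since mass and momentum are conserved, $\V$ is Galilean invariant. We average it over a time window:
\begin{equation}\label{A}
\A_{\tau,h}[U|\bar U]=\int_\tau^{\tau+h}\omega\Big(\frac{t-\tau}{h}\Big)\V[U|\bar U](t)\,dt,\qquad \omega(s)=s-1-\log s .
\end{equation}
The weight $\omega$ is positive on $(0,1)$. If $\V=r(t-\tau)+o(t-\tau)$, then $\A_{\tau,h}=rh^2/12+o(h^2)$. Thus \eqref{A} refines the comparison of rates at time $\tau$.

\begin{definition}
Within a given class of solutions with the same data, $\bar U$ satisfies the \emph{least flux principle} if, for every $\tau\ge0$ and every $U$ in the class which agrees with $\bar U$ for $t<\tau$, one has $\A_{\tau,h}[U|\bar U]\ge0$ for all sufficiently small $h>0$.
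\end{definition}

Our main result is the following.

\begin{theorem}\label{t1}
Assume \eqref{press} and let $\bar U$ be the self-similar solution with data \eqref{data}. For every solution $U$ with these data, admissible or not, and every $h>0$,
\[
\A_{0,h}[U|\bar U]\ge0,
\]
with equality only if $U=\bar U$ for $t<h$. There is $h_0>0$, depending only on $p$ and the data, such that if $U=\bar U$ for $t<\tau$ and $0<h<h_0\tau$, then $\A_{\tau,h}[U|\bar U]\ge0$, with equality only if $U=\bar U$ for $t<\tau+h$.

Consequently $\bar U$ is the one and only solution satisfying the least flux principle, both in the class of all solutions and in the class of admissible solutions.
\end{theorem}

There is no restriction on the size of the waves, and no regularity or symmetry is required of $U$. The principle also applies beyond constant states.

\begin{theorem}\label{t2}
Assume \eqref{press}. Let $\bar U$ be an admissible solution on $[0,T)$ with density bounded away from zero. Suppose that it is $C^2$ up to the boundary in the regions between finitely many disjoint $C^2$ Lax shock fronts with compact time sections.
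\begin{itemize}
\item[(a)] If $\bar U$ depends only on $(t,y)$ and $\bar v'$ is constant, then $\bar U$ is the one and only admissible solution on $[0,T)$ satisfying the least flux principle.
\item[(b)] For curved fronts, $\liminf_{h\to0}h^{-2}\A_{\tau,h}[U|\bar U]\ge0$ for every admissible solution $U$ with the same data which agrees with $\bar U$ for $t<\tau$.
\end{itemize}
\end{theorem}

To compare with the earlier criteria, let $p=\rho^\gamma$ and define $\V_\kappa$ like $\V$, with integrand $\rho|v|^2+2\kappa P(\rho)$. Up to a factor $2$, the value $\kappa=1$ gives the energy and $\kappa=-1$ the Lagrangian. The value $\kappa_*=(\gamma-1)/2$ gives $\V$. It is the only one that works.

\begin{theorem}\label{t3}
Let $p=\rho^\gamma$, $\gamma\ge1$, and $\kappa\ne\kappa_*$. If the self-similar solution $\bar U$ with data \eqref{data} contains a shock, then there are an admissible solution $U$ with these data and a constant $c_0>0$ such that $\V_\kappa[U|\bar U](t)=-c_0t$ for a.e.\ $t>0$.
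\end{theorem}

Recall that $\bar U$ is \emph{entropy rate admissible} if no admissible solution agrees with it up to some time $\tau$ and has a smaller right derivative of the total energy at $\tau$. Since $\kappa_*=1$ exactly when $\gamma=3$, and $\kappa_*\neq-1$, Theorems \ref{t1} and \ref{t3} give a complete answer to the question examined in \cite{CK1}.

\begin{corollary}
Let $p=\rho^\gamma$, $\gamma\ge1$, and suppose that the self-similar solution $\bar U$ with data \eqref{data} contains a shock. Then $\bar U$ is entropy rate admissible if and only if $\gamma=3$. For every $\gamma$, some admissible solution has strictly smaller action than $\bar U$ on every interval $(0,T)$.
\end{corollary}

The proof of Theorem \ref{t1} rests on a comparison principle. After averaging in $x'$, the difference of the two solutions is encoded in one scalar potential. By convexity, this potential is a supersolution of a one-dimensional wave equation, and the Lax inequalities allow us to determine its sign. The potential is the Airy function of the mass--momentum tensor, whose divergence-free structure was exploited by Serre \cite{Se}. Convex relaxations of the Euler equations were used in a dual form by Brenier \cite{Br}. The scalar analogue of our comparison principle is the extremality of viscosity solutions among subsolutions of a convex Hamilton--Jacobi equation.

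\section{Preliminaries}

By Galilean invariance we assume $\bar v'=0$ whenever $\bar U$ is planar. We set
\[
c=\sqrt{p'(\bar\rho)},\qquad\lambda_1=\bar w-c,\qquad\lambda_2=\bar w+c,\qquad D_i=\de_t+\lambda_i\de_y .
\]

We use two standard facts, for which see \cite[Chapters 5 and 9]{Da2}. The first is the structure of the self-similar solution. It consists of a $1$-wave and a $2$-wave, separated by a constant state $(\rho_m,w_m)$ or by a vacuum.
\begin{itemize}
\item In an $i$-rarefaction, $\lambda_i=y/t$. A wave of zero strength is counted as a rarefaction.
\item A $2$-shock with speed $\sigma$ satisfies $\rho_m>\rho_+$ and $\max\{w_m,\lambda_2^+\}<\sigma<\lambda_2^m$, and it dissipates energy at a positive rate. The $1$-shocks are the mirror images of the $2$-shocks.
\item A vacuum occurs only between two rarefactions. There we put $\bar w=y/t$ and $c=0$.
\end{itemize}
The second fact is local weak--strong uniqueness. A bounded admissible solution agrees with a Lipschitz solution of positive density in any truncated backward cone on whose base they agree. The slope of the cone depends only on the bounds.

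\begin{definition}[Planar subsolution]
Let $\bar U$ be a planar solution, $\bar m=\bar\rho\bar w$ and $\bar\Pi=\bar\rho\bar w^2+p(\bar\rho)$. A \emph{planar subsolution} is a triple $(\varrho,m,\Pi)(t,y)$, $\varrho\ge0$, which on bounded time intervals is bounded and equals $(\bar\rho,\bar m,\bar\Pi)$ for large $|y|$, which solves
\begin{equation}\label{lin}
\de_t\varrho+\de_ym=0,\qquad\de_tm+\de_y\Pi=0
\end{equation}
with the initial data of $\bar U$, and which satisfies
\begin{equation}\label{conv}
\Pi\ge 2bm-b^2\varrho+p(\varrho)\qquad\text{for all }b\in\R .
\end{equation}
\end{definition}

If $U$ is a solution with the data of $\bar U$, the $x'$-averages of $\rho$, $\rho w$ and $\rho w^2+p(\rho)$ form a planar subsolution, by Jensen's inequality. To each planar subsolution we associate the potential
\[
\Phi(t,y)=\int_0^t(t-s)(\Pi-\bar\Pi)(s,y)\,ds .
\]

\begin{lemma}\label{l:pot}
On bounded time intervals $\Phi\in W^{2,\infty}$, $|\Phi|\le Ct^2$ and $|\nabla\Phi|\le Ct$. Moreover
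\begin{equation}\label{L}
\cL\Phi:=\Phi_{tt}+2\bar w\,\Phi_{ty}+(\bar w^2-c^2)\Phi_{yy}\ge0\qquad\text{a.e.}
\end{equation}
If the subsolution equals $(\bar\rho,\bar m,\bar\Pi)$ for $t<\tau$, then
\begin{equation}\label{fub}
\int_\tau^{\tau+h}\omega\Big(\frac{t-\tau}h\Big)\int_\R(\Pi-\bar\Pi)\,dy\,dt=\int_\tau^{\tau+h}\int_\R\frac{\Phi}{(t-\tau)^2}\,dy\,dt=:I_{\tau,h}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lin}, $\Phi_{tt}=\Pi-\bar\Pi$, $\Phi_{ty}=\bar m-m$ and $\Phi_{yy}=\varrho-\bar\rho$. This gives the bounds. Taking $b=\bar w$ in \eqref{conv} and using $p(\varrho)\ge p(\bar\rho)+c^2(\varrho-\bar\rho)$, we get
\[
\Pi-\bar\Pi\ge2\bar w(m-\bar m)+(c^2-\bar w^2)(\varrho-\bar\rho),
\]
which is \eqref{L}. Finally, \eqref{fub} follows from Fubini's theorem and $\int_s^h(t-s)t^{-2}dt=\omega(s/h)$.
\end{proof}

\begin{lemma}\label{l:red}
Let $U$ be a solution with the data of $\bar U$ which equals $\bar U$ for $t<\tau$, and let $\Phi$ be the potential of its averages. Suppose that $I_{\tau,h}\ge0$, and that $I_{\tau,h}=0$ only if $\Phi=0$ for $t<\tau+h$. Then $\A_{\tau,h}[U|\bar U]\ge0$, with equality only if $U=\bar U$ for $t<\tau+h$.
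\end{lemma}

\begin{proof}
By \eqref{fub},
\[
\A_{\tau,h}=I_{\tau,h}+\int_\tau^{\tau+h}\omega\Big(\frac{t-\tau}h\Big)\int_\Omega\rho|v'|^2\,dx\,dt\ge0 .
\]
In case of equality, $\Phi=0$ and $\rho v'=0$ for $t<\tau+h$. The tangential momentum equations give $\nabla_{x'}p(\rho)=0$. Hence $\rho$ equals its average $\bar\rho+\Phi_{yy}=\bar\rho$. The average of $\rho(w-\bar w)^2$ is then $\cL\Phi=0$.
\end{proof}

For Theorem \ref{t3} we need a convex integration result in which the energy flux is a free variable. This idea is due to Gebhard and Kolumb\'an \cite{GK} in the incompressible case and to Markfelder \cite{Ma} in the compressible case. We include a proof of the version we use, following the scheme of \cite{DS}.

\begin{proposition}\label{p:ci}
Let $O=\{st<y<rt\}$ with $s<r$. Let $(\rho,\mathbf m,M,F)$ be bounded, with $M$ a symmetric matrix, and assume that
\begin{equation}\label{sub}
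\begin{gathered}
\de_t\rho+\dv\mathbf m=0,\qquad\de_t\mathbf m+\dv M+\nabla p(\rho)=0,\\
\de_t\big(\tfrac12\tr M+P(\rho)\big)+\dv F\le0
\end{gathered}
\end{equation}
with data \eqref{data}. Suppose that outside $O$ the field $Z=(\mathbf m,M,F)$ has the form
\[
Z_\rho(v)=\big(\rho v,\ \rho v\otimes v,\ (\tfrac12\rho|v|^2+P(\rho)+p(\rho))v\big)
\]
with $v$ bounded. Suppose that in $O$ the pair $(\rho,Z)$ is continuous and takes values in a compact subset of $\{\rho>0,\ M>\mathbf m\otimes\mathbf m/\rho\}$. Then there is an admissible solution $(\rho,v)$, with the same density and unchanged outside $O$, such that $\int_\Omega(\rho|v|^2-\tr M)\,dx=0$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $\rho>0$. Every $(\mathbf m,M)$ with $M>\mathbf m\otimes\mathbf m/\rho$ is a convex combination of pairs $(\rho v,\rho v\otimes v)$. Since $N^{-3}Z_\rho(Ne)\to(0,0,\rho e/2)$ for every unit vector $e$, the closure of $\conv Z_\rho(\R^d)$ is invariant under translations in $F$. Hence every $Z$ with $M>\mathbf m\otimes\mathbf m/\rho$ is interior to a polytope with vertices in $Z_\rho(\R^d)$. This persists under small changes of $(\rho,Z)$. By compactness there is $W$ such that, throughout $O$, the field $Z$ is interior to $\conv K_\rho$, where $K_\rho=Z_\rho(\{|v|\le W\})$.

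\emph{Step 2.} Write a point $Z$ of this interior as $\sum_{i=0}^n\alpha_iZ_\rho(v_i)$, where $n$ is the dimension of the $Z$-space and $\alpha_0$ is the largest weight. Let $\hat Z$ be the longest of the vectors $\frac12\alpha_j(Z_\rho(v_j)-Z_\rho(v_0))$. Then $Z\pm2\hat Z\in\conv K_\rho$. So the segment $[Z-\hat Z,Z+\hat Z]$ is interior, and $|\hat Z|\ge\dist(Z,K_\rho)/(2n)$.

Choose a unit vector $\nu\perp v_j-v_0$ and put $a=v_0\cdot\nu$. The components of $\hat Z$ satisfy
\[
\hat{\mathbf m}\cdot\nu=0,\qquad\hat M\nu=a\hat{\mathbf m},\qquad\hat F\cdot\nu=\tfrac a2\tr\hat M .
\]
For a frequency $(k_0,k)$ with $k\ne0$, let $Q$ be the orthogonal projection onto $k^\perp$ and define
\[
\mathbf m=Q\hat{\mathbf m},\qquad M=Q\hat MQ-k_0\frac{\mathbf m\otimes k+k\otimes\mathbf m}{|k|^2},\qquad F=Q\hat F-\frac{k_0\tr M}{2|k|^2}\,k .
\]
This triple equals $\hat Z$ at $(k_0,k)=(-a,\nu)$. Multiplied by $|k|^6$, it is the symbol of a homogeneous differential operator of order six whose range solves
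\begin{equation}\label{hom}
\dv\mathbf m=0,\qquad\de_t\mathbf m+\dv M=0,\qquad\tfrac12\de_t\tr M+\dv F=0 .
\end{equation}
Apply this operator to $-N^{-6}\chi\sin N(\nu\cdot x-at)$, where $\chi$ is a cutoff. The result is a compactly supported solution of \eqref{hom} equal to $\chi\hat Z\sin N(\nu\cdot x-at)+O(1/N)$.

\emph{Step 3.} Let $X_0$ be the set of fields obtained by adding to the given $Z$ a solution of \eqref{hom} in $C_c^\infty(O)$, and which are interior to $\conv K_\rho$ throughout $O$. Its weak$*$ closure $X$ is compact and metrizable. Let $Z\in X_0$ and let $O'\subset O$ be bounded and open. Using Step 2 on small disjoint balls, we find $Z_N\in X_0$ with $Z_N\rightharpoonup Z$ and
\[
\liminf_{N\to\infty}\|Z_N-Z\|_{L^2(O')}^2\ge c_1\int_{O'}\dist(Z,K_\rho)^2,\qquad c_1=c_1(d)>0 .
\]
The identity map $X\to L^2_{\rm loc}$ is of Baire class one, so it has a point of continuity. By the last inequality and a diagonal argument, such a point belongs to $K_\rho$ a.e.\ in $O$. It satisfies \eqref{sub} and therefore defines an admissible solution. By \eqref{hom}, the perturbations do not change $\int_\Omega\tr M\,dx$, and this property passes to weak$*$ limits.
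\end{proof}

\section{Proofs}

In Sections \ref{s:one} and \ref{s:two}, $\bar U$ is the self-similar solution and $\Phi$ is the potential of an arbitrary planar subsolution. Where $\bar U$ is $C^1$ we have
\begin{equation}\label{fact}
D_2D_1\Phi=\cL\Phi+(D_2\lambda_1)\Phi_y,\qquad D_1D_2\Phi=\cL\Phi+(D_1\lambda_2)\Phi_y .
\end{equation}
Since $\nabla\Phi$ is Lipschitz, these identities may be integrated along almost every characteristic. The resulting inequalities hold everywhere by continuity.

\subsection{The case of at most one shock}\label{s:one}

\begin{lemma}\label{l:outer}
One has $\Phi\ge0$ on the $1$-wave and to its left. If this wave is a rarefaction, then also $D_1\Phi\ge0$ there. The mirror statements hold for the $2$-wave, with $D_2\Phi$ in place of $D_1\Phi$.
\end{lemma}

\begin{proof}
The left state occupies a region $y<\beta t$ with $\beta\le\lambda_1^-$, for either type of wave. Backward characteristics of both families stay in this region until $t=0$, where $\Phi$ and $\nabla\Phi$ vanish. By \eqref{L} and \eqref{fact}, $D_1\Phi\ge0$ in this region, and hence $\Phi\ge0$.

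Inside a $1$-rarefaction, $D_1\lambda_2=0$ and $D_2\lambda_1=(\lambda_2-\lambda_1)/t$. Thus \eqref{fact} becomes
\[
D_1(D_2\Phi)=\cL\Phi\ge0,\qquad D_2(tD_1\Phi)=t\cL\Phi+D_2\Phi .
\]
The $1$-characteristics are rays from the origin, so the first relation gives $D_2\Phi\ge0$. Then $tD_1\Phi$ is nondecreasing along the $2$-characteristics. These enter the fan through its left edge, where $D_1\Phi\ge0$. Hence $D_1\Phi\ge0$ in the fan, and integration along the rays gives $\Phi\ge0$.
\end{proof}

\begin{proposition}\label{p:one}
If $\bar U$ contains at most one shock, then $\Phi\ge0$ everywhere.
\end{proposition}

\begin{proof}
It remains to treat the region between the two waves. In a vacuum, \eqref{L} says that $\Phi$ is convex along rays from the origin, so $\Phi\ge0$.

Otherwise we may assume by symmetry that the $1$-wave is a rarefaction. In the middle region $D_2D_1\Phi\ge0$, and backward $2$-characteristics reach the right edge of the $1$-rarefaction. By Lemma \ref{l:outer}, $D_1\Phi\ge0$ in the middle region. Backward $1$-characteristics reach the left edge of the $2$-wave, where $\Phi\ge0$. The claim follows.
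\end{proof}

\subsection{The case of two shocks}\label{s:two}

Now characteristics are reflected between the shocks infinitely many times, and the previous argument does not apply. The weight $\omega$ is designed for this case.

\begin{proposition}\label{p:two}
Let $\bar U$ consist of two shocks.
\begin{itemize}
\item[(i)] For all $\xi\in\R$ and $h>0$ one has $J(\xi,h):=\int_0^h\Phi(t,\xi t)\,\frac{dt}t\ge0$.
\item[(ii)] If $J(\cdot,h)\equiv0$, then $\Phi=0$ for $t<h$.
\item[(iii)] There is $q\in(0,1)$, depending only on $\bar U$, such that if $\Phi=0$ for $t\le\tau$, then $\Phi\ge0$ for $t\le\tau/q$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l:outer}, $\Phi\ge0$ on the shocks and outside them. Between them $|y-w_mt|<c_mt$ by the Lax inequalities, and we introduce coordinates
\[
t=e^\eta\cosh\zeta,\qquad y-w_mt=c_me^\eta\sinh\zeta .
\]
The middle region becomes a strip $\eta\in\R$, $\zeta_-<\zeta<\zeta_+$, of finite width $\ell$. In the strip
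\[
S:=\Phi_{\eta\eta}-\Phi_{\zeta\zeta}=e^{2\eta}\cL\Phi\ge0 .
\]
The function $\Phi$ and its derivatives of order one and two in $(\eta,\zeta)$ are $O(e^{2\eta})$ as $\eta\to-\infty$. Rays from the origin are the lines of constant $\zeta$, and $dt/t=d\eta$ along them.

\emph{Proof of (i).} Fix $(\eta_0,\zeta_0)$ in the strip. Let
\[
g(\zeta)=\min\{a_-(\zeta-\zeta_-),\,a_+(\zeta_+-\zeta)\},\qquad a_-=\frac{\zeta_+-\zeta_0}\ell,\quad a_+=\frac{\zeta_0-\zeta_-}\ell,
\]
be the Dirichlet Green function of $-\de_\zeta^2$ with pole $\zeta_0$. Extend $g$ to $\R$ by odd reflection at $\zeta_\pm$. The extension is $2\ell$-periodic, and its slope takes only the values $a_-$ and $-a_+$. For $s=\eta_0-\eta\ge0$ put
\[
G(\eta,\zeta)=g(\zeta)-\tfrac12\big(g(\zeta+s)+g(\zeta-s)\big).
\]
The subtracted term vanishes at $\zeta=\zeta_\pm$ and has slope in $[-a_+,a_-]$. It is therefore at most $g$ on $[\zeta_-,\zeta_+]$. Hence $G\ge0$ in the strip and $G=0$ on its sides, so that $G_\zeta\ge0$ at $\zeta_-$ and $G_\zeta\le0$ at $\zeta_+$.

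Furthermore, $G$ is bounded and Lipschitz, $G=G_\eta=0$ at $\eta=\eta_0$, and $G_{\eta\eta}-G_{\zeta\zeta}$ is the Dirac mass on the line $\zeta=\zeta_0$. Green's formula, justified by mollifying $g$, yields
\begin{equation}\label{green}
\begin{aligned}
\int_{-\infty}^{\eta_0}\Phi(\eta,\zeta_0)\,d\eta
&=\iint_{\eta<\eta_0}GS+\int_{-\infty}^{\eta_0}\Big(G_\zeta\Phi\big|_{\zeta_-}-G_\zeta\Phi\big|_{\zeta_+}\Big)d\eta\\
&\ge\iint_{\eta<\eta_0}GS\ \ge\ 0 .
\end{aligned}
\end{equation}
This proves (i).

\emph{Proof of (iii).} Given $B=(\eta,\zeta)$ in the strip, let $B'=(\eta-\ell,\zeta_-+\zeta_+-\zeta)$. These points are opposite vertices of a characteristic parallelogram $\mathcal P$ whose other vertices $B_\pm$ lie on the two shocks. Thus
\begin{equation}\label{par}
\Phi(B)+\Phi(B')=\Phi(B_-)+\Phi(B_+)+\tfrac12\iint_{\mathcal P}S\ \ge\ 0 .
\end{equation}
On $[\zeta_-,\zeta_+]$ the function $\log\cosh$ has a Lipschitz constant $\theta<1$. So the time coordinates satisfy $t(B')\le q\,t(B)$ with $q=e^{-(1-\theta)\ell}$. If $t(B)\le\tau/q$, then $\Phi(B')=0$ and hence $\Phi(B)\ge0$.

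\emph{Proof of (ii).} For $t<h$, $\Phi$ vanishes on and outside the shocks, since it is nonnegative there. Let $(\eta,\zeta_0)$ be a point of the strip with $t<h$, and choose $\eta_0$ so that $(\eta_0,\zeta_0)$ has time coordinate $h$. The extension of $g$ attains its maximum only on $\zeta_0+2\ell\mathbb Z$. Hence $G(\eta,\zeta_0)>0$ unless $\eta_0-\eta\in2\ell\mathbb Z$. By \eqref{green}, $S$ then vanishes a.e.\ near $(\eta,\zeta_0)$.

The exceptional points form a null set, so $S=0$ a.e.\ for $t<h$. Now \eqref{par} gives $\Phi(B)=-\Phi(B')$. Iterating and using $|\Phi|\le Ct^2$, we obtain $\Phi(B)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We verify the hypothesis of Lemma \ref{l:red}. With at most one shock, it holds for all $\tau$ and $h$ by Proposition \ref{p:one}. With two shocks and $\tau=0$, we have $I_{0,h}=\int_\R J(\xi,h)\,d\xi$ with $J$ continuous, and Proposition \ref{p:two}(i),(ii) apply. With two shocks and $\tau>0$, Proposition \ref{p:two}(iii) applies with $h_0=1/q-1$. This proves the inequalities and their equality cases. In particular $\bar U$ satisfies the least flux principle.

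Let $U\ne\bar U$, and let $\tau\ge0$ be the largest time such that $U=\bar U$ for $t<\tau$. Then $\A_{\tau,h}[\bar U|U]=-\A_{\tau,h}[U|\bar U]<0$ for all small $h>0$. So $U$ violates the principle in any class containing $\bar U$. \qed

\subsection{Proof of Theorem \ref{t2}}

Let $U$ be admissible and equal to $\bar U$ for $t<\tau$. We translate time so that $\tau=0$. By local weak--strong uniqueness, for small $t$ we have $U=\bar U$ outside a $Ct$-neighbourhood of the initial fronts. For small $h$ these neighbourhoods are disjoint, so the fronts can be treated one at a time.

\emph{(a)} By symmetry consider a $2$-shock. The function $\alpha=D_2\lambda_1/(2c)$ is Lipschitz on each side of it. From \eqref{fact} and $2c\,\Phi_y=D_2\Phi-D_1\Phi$ we obtain, on each side,
\[
(D_2+\alpha)(D_1-\alpha)\Phi=\cL\Phi+\beta\Phi,\qquad\beta=-D_2\alpha-\alpha^2\in L^\infty .
\]
Backward $2$-characteristics do not meet the shock. Backward $1$-characteristics cross it at most once, transversally, and $\Phi$ is continuous there. Integrating first along the former and then along the latter gives
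\[
\Phi=\mathcal K(\cL\Phi)+\mathcal K(\beta\Phi),
\]
where the linear operator $\mathcal K$ preserves positivity. Both backward flows have Jacobians bounded above and below. Hence, with norms in $L^1(dy)$,
\[
\|\mathcal Kf(t)\|\le C\int_0^t(t-s)\|f(s)\|\,ds .
\]
Since $\mathcal K(\cL\Phi)\ge0$, it follows that
\[
\int\Phi(t,y)\,dy\ge\|\Phi(t)\|-2\|\mathcal K(\beta\Phi)(t)\|\ge\|\Phi(t)\|-C\int_0^t(t-s)\|\Phi(s)\|\,ds .
\]
Divide by $t^2$, integrate over $(0,h)$, and use $\omega(s/h)\le h^2/s^2$. This yields
\[
I_{0,h}\ge(1-Ch^2)\int_0^h t^{-2}\|\Phi(t)\|\,dt .
\]
For small $h$ Lemma \ref{l:red} applies, and we conclude as for Theorem \ref{t1}.

\emph{(b)} Let $\Sigma$ be the initial front and $n$ its unit normal. For $(t,y,X)\in(0,1)\times\R\times\Sigma$, evaluate $U$ at $(ht,X+hy\,n(X))$ and split $v=wn+v_T$. Along a subsequence of any sequence $h\to0$, the quantities
\[
\rho,\quad\rho w,\quad\rho w^2+p(\rho),\quad\rho v_T,\quad\rho wv_T,\quad\rho|v_T|^2
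\]
converge weakly$*$. The same rescaling of $\bar U$ converges strongly to the planar shock determined by its traces at $X$.

In the rescaled weak formulation, derivatives along $\Sigma$ and curvature terms carry a factor $h$. Hence, for a.e.\ $X$, the first three limits form a planar subsolution for that shock; condition \eqref{conv} survives by convexity. The limit of the tangential momentum also satisfies its planar conservation law.

Let $\bar v_T$ be the tangential velocity of $\bar U$ at $X$, which is the same on both sides of the shock. We have $\rho|v_T|^2\ge2\bar v_T\cdot\rho v_T-\rho|\bar v_T|^2$, with equality for the planar shock, and the right-hand side is a conserved density. So the tangential kinetic energy contributes a nonnegative amount to the limit of $h^{-2}\A_{0,h}$. The remaining contribution is the integral over $\Sigma$ of $I_{0,1}$. It is nonnegative by Proposition \ref{p:one}. \qed

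\subsection{Proof of Theorem \ref{t3}}

By symmetry we assume that $\bar U$ has a $2$-shock, with speed $\sigma$. Since $2\kappa_*P=p$ for $\gamma>1$, and $p=\rho$ is conserved for $\gamma=1$, the integrand of $\V_\kappa$ may be replaced by
\begin{equation}\label{split}
\big(\rho|v|^2+p(\rho)\big)+2(\kappa-\kappa_*)P(\rho).
\end{equation}
We open the shock into a thin layer. To first order in its width, this leaves the integral of the first term unchanged, while the integral of $P$ can be moved in either direction.

\emph{Step 1: the layer.} Fix $\rho_1\in(\rho_+,\rho_m)$. For small $\ep\ge0$ let $r=\sigma+\ep$ and
\[
m_1=m_++r(\rho_1-\rho_+),\qquad\Pi_1=\Pi_++r^2(\rho_1-\rho_+).
\]
These are the Rankine--Hugoniot conditions for \eqref{lin} on $y=rt$.

Parametrize the $1$-wave curve through the left state by its density: $w=w(\rho)$, with $w\in C^1$ and $dw/d\rho<0$. Put $m(\rho)=\rho w$ and $\Pi(\rho)=\rho w^2+p$. We look for a state on this curve and a speed $s$ such that
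\[
f_1:=m(\rho)-m_1-s(\rho-\rho_1)=0,\qquad f_2:=\Pi(\rho)-\Pi_1-s^2(\rho-\rho_1)=0 .
\]
The point $(\rho,s,\ep)=(\rho_m,\sigma,0)$ is a solution. There $\de_sf_1=\rho_1-\rho_m\neq0$, the derivatives of $f_2-2\sigma f_1$ in $s$ and $\ep$ vanish, and
\[
\de_\rho(f_2-2\sigma f_1)=(w_m-\sigma)^2+c_m^2+2\rho_m(w_m-\sigma)\frac{dw}{d\rho}>0 .
\]
The implicit function theorem gives
\begin{equation}\label{ift}
\rho=\rho_m+o(\ep),\qquad s=\sigma-\ep\,\frac{\rho_1-\rho_+}{\rho_m-\rho_1}+o(\ep).
\end{equation}
We thus have a solution of \eqref{lin} made of a classical $1$-wave, a new middle state, the value $(\rho_1,m_1,\Pi_1)$ in $O=\{st<y<rt\}$, and the right state. For $\xi=y/t<s$ it differs from $\bar U$ by $o(\ep)$ in $L^1(d\xi)$.

At $\ep=0$ we have
\[
(\rho_1,m_1,\Pi_1)=a(\rho_+,m_+,\Pi_+)+(1-a)(\rho_m,m_m,\Pi_m)
\]
for some $a\in(0,1)$. By \eqref{ift}, the averages of $\bar\Pi$ and $P(\bar\rho)$ over $s<\xi<r$ are $\Pi_1+o(1)$ and $P_c+o(1)$, where
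\[
P_c=aP(\rho_+)+(1-a)P(\rho_m).
\]

\emph{Step 2: the density profile.} In this step $\ep=0$. Put $\theta=a\rho_+/\rho_1$, so that $1/\rho_1=\theta/\rho_++(1-\theta)/\rho_m$. Both $m-\sigma\rho$ and $\Pi-2\sigma m+\sigma^2\rho$ are the same for the three states. Therefore
\[
\Pi_1-m_1^2/\rho_1=\theta p(\rho_+)+(1-\theta)p(\rho_m)=:p(\rho^*).
\]
As $p$ is strictly convex in $1/\rho$, we have $\rho^*>\rho_1$.

We claim that there is a smooth $1$-periodic function $\psi$ with $0<\rho_1+\psi''<\rho^*$ and
\begin{equation}\label{gain}
(\kappa-\kappa_*)\Big(\int_0^1P(\rho_1+\psi'')-P_c\Big)<0 .
\end{equation}
If $\kappa>\kappa_*$, take $\psi=0$ and use the strict convexity of $P$.

If $\kappa<\kappa_*$, note that $e=P/\rho$ is a strictly concave function of $p$. Hence
\[
P_c=\rho_1\big(\theta e(\rho_+)+(1-\theta)e(\rho_m)\big)<\rho_1e(\rho^*).
\]
The right-hand side is the mean of $P$ for a profile with mean $\rho_1$ which takes only the values $0$ and $\rho^*$. A smooth approximation of this profile, with the same mean and with values in $(0,\rho^*)$, gives \eqref{gain}.

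\emph{Step 3: the subsolution.} Let $w_1=m_1/\rho_1$. At $\ep=0$ we have $\rho_1(\sigma-w_1)=\rho_m(\sigma-w_m)>0$, so $w_1<s$ for small $\ep$. Take $\chi\in C_c^\infty(s,r)$ with $0\le\chi\le1$, equal to $1$ outside a small fixed fraction of the interval. Set
\[
\Psi=N^{-2}\chi(y/t)\,(y-w_1t)^2\,\psi(\vartheta),\qquad\vartheta=N\log(y-w_1t).
\]
In $O$ replace $(\rho_1,m_1,\Pi_1)$ by
\[
(\rho,m,\Pi)=(\rho_1+\Psi_{yy},\ m_1-\Psi_{ty},\ \Pi_1+\Psi_{tt}).
\]
The equations \eqref{lin} remain true, and
\[
(\rho,m,\Pi)=(\rho_1,m_1,\Pi_1)+\chi\psi''(\vartheta)\,(1,w_1,w_1^2)+O(1/N).
\]
Here and below, constants in terms involving $N$ may depend on $\ep$. It follows that
\[
\Pi-m^2/\rho-p(\rho)=\Pi_1-m_1^2/\rho_1-p(\rho_1+\chi\psi'')+O(1/N).
\]
This quantity and $\rho$ are bounded away from zero when $\ep$ is small and $N$ is large.

Any smooth function of $(\rho,\Pi)$ is a smooth function of $(\xi,\vartheta)$, periodic in $\vartheta$ and independent of $\vartheta$ near $\xi=s,r$. Its derivatives in these variables are bounded uniformly in $N$. Integrating by parts twice, we see that its integral over $s<\xi<r$ is the integral of its mean in $\vartheta$, which is independent of $t$, plus a remainder $R(t)$ with
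\begin{equation}\label{osc}
R=O(N^{-2}),\qquad tR'=O(N^{-1}).
\end{equation}

In $O$ define
\[
\mathbf m=(0,m),\qquad M=\mathrm{diag}\big(\mu(t),\dots,\mu(t),\Pi-p(\rho)\big),\qquad\mu(t)=\mu_0+\mu_1(t),
\]
where $\mu_0>0$ is small. The correction $\mu_1$ is chosen so that the integral of $\tr M+p(\rho)+2(\kappa-\kappa_*)P(\rho)$ over $s<\xi<r$ is independent of $t$, and it obeys the bounds \eqref{osc}. For large $N$ we have $M>\mathbf m\otimes\mathbf m/\rho$ uniformly, and the two equations in \eqref{sub} hold.

We choose, in this order, the exceptional fraction for $\chi$ small, $\ep$ small, $\mu_0$ small and $N$ large. By Step 1 and \eqref{gain}, the integral of \eqref{split}, with $\tr M$ in place of $\rho|v|^2$, then differs from that for $\bar U$ by $-c_0t$ with $c_0>0$.

\emph{Step 4: the energy inequality.} Let $E=\frac12\tr M+P(\rho)$ in $O$. Let $E_l,F_l$ and $E_+,F_+$ be the energy and the normal energy flux of the states adjacent to $O$ on the left and on the right. In $O$ let $F$ be normal, with component
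\[
F_l+s\big(E(t,st+)-E_l\big)-\int_{st}^y\de_tE(t,z)\,dz .
\]
It is continuous and bounded, since $|\de_tE|\le C/t$ with $C=C(\ep,N)$. By construction, energy is conserved in $O$ and across $y=st$. On $y=rt$ the energy production per unit time and area is
\[
F_+-F_l-rE_++sE_l+\frac d{dt}\int_{st}^{rt}E\,dy .
\]
By \eqref{ift} and \eqref{osc}, this differs from the energy production of the original shock by $O(\ep)+O(1/N)$. It is therefore negative for $\ep$ small and $N$ large. The $1$-wave is admissible, so \eqref{sub} holds. Proposition \ref{p:ci} now provides an admissible solution with $\V_\kappa[U|\bar U](t)=-c_0t$. \qed

\section{Concluding remarks}

Proposition \ref{p:one} has a direct meaning. Since $\Phi_{yy}$ is the difference of the averaged densities, it says that
\[
\int_\Omega f(y)\,(\rho-\bar\rho)(t,x)\,dx\ge0\qquad\text{for every convex }f\text{ and every }t .
\]
Thus, when $\bar U$ has at most one shock, as in \cite{CK2}, every weak solution spreads the mass at least as much as $\bar U$ does. With two shocks the same is true after the averaging in Proposition \ref{p:two}.

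For Lipschitz data which focus into a Riemann datum \eqref{data}, as in \cite{CDK}, all admissible solutions agree until the focusing time. Theorem \ref{t1} then shows that the least flux principle selects the planar continuation among the admissible ones.

For $\gamma=3$ the functional $\V$ is twice the energy. In that case $\bar U$ is the unique minimizer of the averaged energy \eqref{A}. Uniqueness uses the averages over finite windows; we do not claim that the right derivative alone determines the solution.

The results have the following limits. Jumps of the tangential velocity are excluded; these produce non-uniqueness of their own \cite{KS,Ho}. For curved shocks we prove minimality only to leading order, and not uniqueness. We do not know whether a solution satisfying the least flux principle exists for general initial data.

\end{document}
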